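\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\def\OO{\mathcal{O}}
\def\cM{\mathcal{M}}
\def\Pic{\mathrm{Pic}}

\begin{document}

\title{Ramification of powers of line bundles on generic and arbitrary curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a general pointed curve $[C,p]$ and each $n\geq 2$, we determine the exact range of integers $a$ such that $H^1(L^{\otimes n}(-ap))=0$ for every $L\in W^r_d(C)$. This follows from a dimension theorem for line bundles with prescribed ramification, which removes the error terms, linear in the genus, from two theorems of Farkas. We also prove that the higher powers of a very general special line bundle have ordinary and pairwise distinct ramification points. Using the Zilber--Pink conjecture for abelian varieties, we show that the same holds outside a finite set for every ample line bundle on every curve of genus at least two.
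\end{abstract}

\maketitle

Let $C$ be a smooth complex projective curve of genus $g\geq 2$. For $L\in \Pic^d(C)$ we write $w^L(x)$ for the ramification weight of $|L|$ at $x$, and $R(L)$ for the set of points of positive weight. Brill--Noether theory describes the ramification of $L$ when $C$ is general. Farkas \cite{F} asked what can be said about the powers $L^{\otimes n}$ of a special line bundle. Is a point at which $L$ ramifies also a ramification point of $L^{\otimes n}$, and with which vanishing sequence?

He proved that if $[C,p]\in \cM_{g,1}$ is general and $(L,V)$ is any $\mathfrak g^r_d$ with ramification at least $\overline{\alpha}$ at $p$, then for $n\geq 3$
$$H^1\bigl(L^{\otimes n}(-ap)\bigr)=0 \quad\mbox{ when }\quad a<nd-g-\rho(g,r,d,\overline{\alpha})-\Bigl[\frac{g}{[(n+1)/2]}\Bigr].$$
For $n=2$ he obtained similar bounds, with an error term of at least $g/3$ (\cite{F}, Theorems 0.8 and 0.9). Our first aim is to prove the sharp statement.

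We record ramification by partitions, as in \cite{P}. The integers $e$ for which $h^0(L((e-d)p))>h^0(L((e-1-d)p))$ form a sequence $e_1<e_2<\cdots$. Writing $e_j=g+j-1-\lambda_j(L)$ defines a partition $\lambda(L)$. If $L$ is non-special, the parts of $\lambda(L)$ are the non-zero ramification indices of $|L|$ at $p$. For a partition $\lambda$ with $|\lambda|\leq g$ we set
$$W^{\lambda}_d(C,p):=\{L\in \Pic^d(C): \lambda_j(L)\geq \lambda_j \mbox{ for all } j\}.$$
For general $[C,p]$ this locus is non-empty of pure dimension $g-|\lambda|$ (\cite{EH2}, Theorem 1.1 and Proposition 1.2). The line bundles underlying a $\mathfrak g^r_d$ with ramification at least $\overline{\alpha}$ at $p$ form the locus with $\lambda_j=\max\{g-d+r+\alpha_{r+1-j},0\}$ for $1\leq j\leq r+1$. For $k\geq 1$ we define
$$Z^{\lambda}_{n,k}:=\bigl\{L\in W^{\lambda}_d(C,p): H^1\bigl(L^{\otimes n}(-(nd-g+2-k)p)\bigr)\neq 0\bigr\}.$$
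Its expected codimension in $W^\lambda_d(C,p)$ is $k$.

\begin{theorem}\label{main}
We fix integers $n\geq 2$, $k\geq 1$ and a partition $\lambda$ with $\rho:=g-|\lambda|\geq 0$. Let $[C,p]\in \cM_{g,1}$ be general.

\noindent (1) If $n(g-\lambda_1)\geq g-1+k$, then $Z^{\lambda}_{n,k}$ is empty for $k>\rho$, and it is non-empty of pure dimension $\rho-k$ for $k\leq \rho$.

\noindent (2) In all cases, every component of $Z^{\lambda}_{n,k}$ has dimension at most $\rho-k+1$.
\end{theorem}

The extra dimension in (2) does occur. For instance, the odd theta characteristics lie in $Z^{(1)}_{2,g}$; another example is in \cite{F}, Remark 1.3.

\begin{corollary}\label{sharp}
Let $n\geq 2$ and let $[C,p]$ be general. Suppose that $r\geq 1$, $g-d+r\geq 1$ and $\rho(g,r,d)\geq 0$. Then
$$H^1\bigl(L^{\otimes n}(-ap)\bigr)=0 \mbox{ for every } L\in W^r_d(C)\ \Longleftrightarrow\ a\leq nd-g+1-\rho(g,r,d).$$
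For arbitrary $r$, $d$ and $\overline{\alpha}$, the vanishing holds for every $\mathfrak g^r_d$ with ramification at least $\overline{\alpha}$ at $p$, as long as $a\leq nd-g-\rho(g,r,d,\overline{\alpha})$.
\end{corollary}

For a general line bundle with prescribed ramification, and so for every such bundle when $|\lambda|=g$, Farkas's question has a complete answer.

\begin{corollary}\label{sequence}
Let $n\geq 2$, let $[C,p]$ be general and let $L$ be a general point of any component of $W^{\lambda}_d(C,p)$. Set $t:=n\lambda_1-(n-1)g$. If $t\leq 0$, then $\lambda(L^{\otimes n})$ is empty. If $t>0$, then $\lambda(L^{\otimes n})$ has the single part $t$.
\end{corollary}

Next we let the point move. For a very general $L\in \Pic^d(C)$, Coppens \cite{Co} and Farkas (\cite{F}, Theorem 0.10) showed that the ramification points of the powers of $L$ are ordinary, and that no two powers share one. This says nothing about special line bundles, for which we prove the following.

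\begin{theorem}\label{ordinary}
Suppose that $r\geq 2$, $g-d+r\geq 2$ and $\rho(g,r,d)\geq 0$. Let $C$ be a very general curve and let $L\in W^r_d(C)$ be very general, or arbitrary if $\rho(g,r,d)=0$. Then
$$\sum_{n\geq 2} w^{L^{\otimes n}}(x)\leq 1\ \mbox{ for every } x\in C.$$
\end{theorem}

Finally we drop all genericity assumptions. Silverman and Voloch \cite{SV} proved that only finitely many points lie in $R(L^{\otimes n})$ for infinitely many $n$. We replace ``infinitely many $n$'' by ``two values of $n$'', and we control the weights as well.

\begin{theorem}\label{arbitrary}
Let $C$ be a curve of genus $g\geq 2$ with Jacobian $J$, and let $L$ be any line bundle of positive degree on $C$. Assume that the Zilber--Pink conjecture holds for $J^3$. Then there is a finite set $S\subset C$ such that
$$\sum_{n\geq 1} w^{L^{\otimes n}}(x)\leq 1\ \mbox{ for every } x\in C-S.$$
\end{theorem}

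The hypothesis is stated precisely in Section 3. By a theorem of Barroero and Dill \cite{BD}, it holds whenever $J$ has no isogeny factor defined over $\overline{\mathbb Q}$. According to the recent preprint \cite{O}, combined with \cite{BD}, it holds for every curve. We have not verified that preprint, and no other result here depends on it. The set $S$ cannot be omitted, as the example $L=\OO_C(p)$ shows.

We do not obtain the expected dimension for the loci defined by an arbitrary partition of $L^{\otimes n}$ for every $n$. Proposition \ref{large} gives this only for all but finitely many $n$.

The proof of Theorem \ref{main} uses the same degeneration as \cite{F}, to a chain of elliptic curves. The difficulty is that the conditions on $L$ and on $L^{\otimes n}$ can coincide on a component of the chain, so the usual dimension count fails. We control these coincidences through the differentials $\sigma^n\tau$, where $\sigma$ is a section of $L$ and $\tau$ is a section of $K_C\otimes L^{\otimes(-n)}(ap)$. Their limits have no residues at the nodes. This is the simplest case of the global residue condition of \cite{BCGGM}. It implies that all the coincidences together gain at most one dimension.

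\section{Vanishing sequences of powers of special line bundles}

We begin with a statement about differentials on a single elliptic curve.

\begin{lemma}\label{residue}
Let $E$ be an elliptic curve and let $p,q\in E$ be very general points. Fix integers $n\geq 2$ and $A,B\geq 1$.

\noindent (i) If $A+B=n$ and $x\neq p,q$, then a differential with divisor $nx-Ap-Bq$ has non-zero residue at $p$.

\noindent (ii) Let $A+B=n+1$. Denote by $\Sigma_{A,B}$ the set of $x\in E$ such that, for some $y\in E$, there is a differential with divisor $nx+y-Ap-Bq$ and zero residue at $p$. Then $\Sigma_{A,B}$ is countable, and it contains no point $x$ with $x-q\sim \kappa(p-q)$ for an integer $\kappa\geq 2$.
\end{lemma}

\begin{proof}
Write $E=\mathbb C/\Lambda$ with $q=0$, and let $\mathsf s$ be the Weierstrass sigma function. In case (i) we have $nx=Ap+\nu$ for some $\nu\in \Lambda$. Up to a scalar, the differential is
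$$\frac{\mathsf s(z-x)^{n-1}\,\mathsf s(z-x+\nu)}{\mathsf s(z-p)^A\,\mathsf s(z)^B}\,dz.$$
In case (ii) it is
\begin{equation}\label{sigma}
\frac{\mathsf s(z-x)^{n}\,\mathsf s(z-Ap+nx)}{\mathsf s(z-p)^A\,\mathsf s(z)^B}\,dz,
\end{equation}
and we first take $x=\kappa p$. For fixed $\nu$, respectively $\kappa$, the residue at $p$ is a holomorphic function of $p\in \mathbb C-\Lambda$. It suffices to show that none of these countably many functions vanishes identically. We put $z=p\zeta$, rescale the differential, and let $p\to 0$.

In case (i) with $\nu\notin n\Lambda$, the limit is $\zeta^{-B}(\zeta-1)^{-A}d\zeta$, which has non-zero residue at $\zeta=1$. If $\nu\in n\Lambda$, we may take $\nu=0$, and we set $\kappa:=A/n\in(0,1)$. The limits in this case and in case (ii) are
$$\frac{(\zeta-\kappa)^n\,d\zeta}{(\zeta-1)^A\zeta^B}\qquad\mbox{ and }\qquad \frac{(\zeta-\kappa)^n(\zeta-y_0)\,d\zeta}{(\zeta-1)^A\zeta^B},$$
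where $y_0=A-n\kappa<0$ in the second expression. The substitution $\zeta=(1-\kappa t)/(1-t)$ turns them into non-zero multiples of
$$\frac{dt}{t^A(1-\kappa t)^B(1-t)^2}\qquad\mbox{ and }\qquad \frac{(1-ct)\,dt}{t^A(1-\kappa t)^B(1-t)^2},$$
where $c=(\kappa-y_0)/(1-y_0)<\kappa$. The series $(1-ct)/(1-\kappa t)$ has positive coefficients, so both residues at $t=0$ are positive.

Finally, for fixed very general $p$, the residue of (\ref{sigma}) is an entire function of $x$ which is non-zero at $x=2p$. Hence $\Sigma_{A,B}$ is countable.
\end{proof}

We now set up the degeneration. Twisting by the marked point changes neither $\lambda(L)$ nor the condition defining $Z^\lambda_{n,k}$, so we may assume that $d=2g-1$. Then $h^0(L)=g$. We put $a:=nd-g+2-k$ and $m:=g-k$. The condition on $L$ is that the degree $m$ line bundle $M:=K_C\otimes L^{\otimes(-n)}(ap)$ has a non-zero section. Suppose that $Z^{\lambda}_{n,k}$ is non-empty of dimension $\delta$ for the general pointed curve.

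Let $X=E_1\cup\cdots\cup E_g$ be a chain of elliptic curves. The points $p_{i-1},p_i\in E_i$ are very general and $E_i\cap E_{i+1}=\{p_i\}$. The marked point is $p_g$, and $p_0$ is auxiliary. We choose a one-parameter smoothing of $[X,p_g]$ with regular total space and general fibre general in moduli.

The relative Jacobian is proper. The limits of the bundles $L(-dp)$ with $L\in Z^{\lambda}_{n,k}$ therefore fill a subvariety of dimension $\delta$ of $\prod_i\Pic^0(E_i)$. It surjects onto $\prod_{i\in I}\Pic^0(E_i)$ for some set $I$ of $\delta$ indices. We can thus choose a point $(\xi_i)$ of this subvariety such that, for every $i\in I$,
\begin{equation}\label{free}
n\xi_i\notin \mathbb Z(p_{i-1}-p_i)\quad\mbox{ and }\quad \xi_i\notin (x-p_i)+\mathbb Z(p_{i-1}-p_i)\ \mbox{ for all } x\in \textstyle\bigcup\Sigma_{A,B}.
\end{equation}
Here $\Sigma_{A,B}$ refers to $(E_i,p_{i-1},p_i)$.

After a base change, the generic fibre carries a line bundle $L\in Z^{\lambda}_{n,k}$ with aspects $L_i=\xi_i(dp_i)$, and a section $0\neq\tau\in H^0(M)$. Let $V_i\subset H^0(L_i)$ and $\tau_i\in H^0(M_i)$ be the aspects of $H^0(L)$ and of $\tau$. They form limit linear series, which we allow to be crude (\cite{EH1}, Section 2).

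Let $a^i_1<\cdots<a^i_g$ be the vanishing orders of $V_i$ at $p_{i-1}$. Let $d-b^i_1>\cdots>d-b^i_g$ be those at $p_i$, and put $b^0_j:=j-1$. Then
$$b^{i-1}_j\leq a^i_j\leq b^i_j \qquad\mbox{ and }\qquad b^g_j\leq g+j-1-\lambda_j.$$
If $a^i_j=b^i_j$, then $L_i=\OO_{E_i}(b^i_jp_{i-1}+(d-b^i_j)p_i)$. Since $p_{i-1}-p_i$ is not torsion, this happens for at most one $j$, and we then call $i$ \emph{special in row $j$}. We define
$$\lambda^i_j:=i+j-1-b^i_j\qquad\mbox{ and }\qquad w_i:=\sum_j\max\{\lambda^i_j,0\}.$$
The sequence $\lambda^i_j$ is non-increasing in $j$. We have $\lambda^i_j\leq \lambda^{i-1}_j$, except that a special row may grow by $1$. Moreover $w_0=0$ and $\lambda^g_j\geq\lambda_j$.

Next we write
$$\mathrm{div}(\tau_i)=f_i'\,p_{i-1}+F_i+(m-f_i)p_i,$$
where the support of $F_i$ avoids $p_{i-1}$ and $p_i$. With $f_0:=0$, we have $f_{i-1}\leq f'_i\leq f_i\leq m$ and $\deg F_i=f_i-f_i'$. The aspects satisfy
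\begin{equation}\label{aspects}
L_i^{\otimes n}\otimes M_i=K_{E_i}\bigl((2i-2)p_{i-1}+(2g-2i+a)p_i\bigr).
\end{equation}
Consequently,
\begin{equation}\label{coincide}
F_i=0\ \mbox{ and }\ L_i=\OO_{E_i}\bigl(bp_{i-1}+(d-b)p_i\bigr)\quad \Longrightarrow\quad nb+f_i=2i-2.
\end{equation}
It also follows from (\ref{free}) and (\ref{aspects}) that an index $i\in I$ is not special and has $F_i\neq 0$.

By (\ref{aspects}), each $\sigma\in V_i$ gives a meromorphic differential $\sigma^n\tau_i$ on $E_i$.

\begin{lemma}\label{zero}
For $i\geq 2$ and $\sigma\in V_i$, the differential $\sigma^n\tau_i$ has zero residue at $p_{i-1}$.
\end{lemma}

\begin{proof}
Lift $\sigma$ to a section $\tilde\sigma$ of $L$. On a nearby fibre $X_t$, the differential $\tilde\sigma^n\tau$ is holomorphic away from the marked point. After multiplication by a power of $t$, it converges on $E_i-\{p_{i-1},p_i\}$ to a non-zero scalar multiple of $\sigma^n\tau_i$. A small circle around $p_{i-1}$ in $E_i$ deforms to a loop in $X_t$. This loop bounds a subsurface which does not contain the marked point, so the integral over it is zero. Now let $t\to 0$.
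\end{proof}

The main step is the following estimate. We set
$$P_i:=f_i-w_i-\#\bigl(I\cap\{1,\ldots,i\}\bigr)\qquad\mbox{ and }\qquad u_i:=2i-2-nb^i_1-f_i.$$

\begin{proposition}\label{potential}
For $0\leq i\leq g$ we have $P_i\geq -1$. If $P_i=-1$, then $u_i\geq 0$.
\end{proposition}

\begin{proof}
We use induction on $i$, starting from $P_0=0$. Put $\gamma_i:=w_i-w_{i-1}$ if $i\notin I$, and $\gamma_i:=w_i-w_{i-1}+1$ if $i\in I$. Then $\gamma_i\leq 1$, and
$$P_i-P_{i-1}=f_i-f_{i-1}-\gamma_i\geq -1.$$
If equality holds, then $f_i=f_{i-1}$, so $F_i=0$ and $i\notin I$. Moreover $i$ is special in some row $j$, with $b^i_j=b^{i-1}_j$. Whenever $i$ is special in row $j$ and $F_i=0$, we get from (\ref{coincide}) that
\begin{equation}\label{both}
nb^i_j+f_i=2i-2,\quad\mbox{ and therefore }\quad u_i\geq 0.
\end{equation}
This settles the case $P_{i-1}\geq 0$.

From now on we assume that $P_{i-1}=-1$, and we put $c:=b^{i-1}_1$. By induction $nc+f_{i-1}\leq 2i-4$. In particular $c\leq i-2$, so that $\lambda^{i-1}_1\geq 1$.

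Suppose first that $P_i=-2$. Then (\ref{both}) gives $nb^{i-1}_j+f_{i-1}=2i-2$, which forces $j\geq 2$. Hence
$$f_{i-1}\leq 2(i-1-b^{i-1}_j)=2(\lambda^{i-1}_j-j+1)\leq 2\lambda^{i-1}_2-2\leq w_{i-1}-2.$$
This contradicts $P_{i-1}=-1$.

It remains to exclude the possibility that $P_i=-1$ and $u_i<0$. In that situation $\gamma_i=f_i-f_{i-1}\in\{0,1\}$. By (\ref{both}), if $i$ is special then $F_i\neq 0$. This leaves three cases:
\begin{itemize}
\item[(a)] $i\notin I$ is not special, $w_i=w_{i-1}$ and $F_i=0$;
\item[(b)] $i\in I$, $w_i=w_{i-1}$ and $\deg F_i=1$;
\item[(c)] $i$ is special, $w_i=w_{i-1}+1$ and $\deg F_i=1$.
\end{itemize}
In each case $f_i'=f_{i-1}$, and no positive entry $\lambda^{i-1}_j$ decreases. Since $\lambda^{i-1}_1\geq 1$, we find that $c\leq b^i_1\leq c+1$. On the other hand,
$$0>u_i=u_{i-1}+2-n(b^i_1-c)-\deg F_i,$$
so $b^i_1=c+1$. In case (c) the special row $j$ satisfies $b^i_j=b^{i-1}_j$, hence $j\geq 2$.

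Take $\sigma\in V_i$ vanishing to order exactly $d-c-1$ at $p_i$. Since $a^i_1\geq c$, we have
$$\mathrm{div}(\sigma)=c\,p_{i-1}+x+(d-c-1)p_i,\qquad x\neq p_i.$$
The differential $\sigma^n\tau_i$ has divisor
$$nx+F_i-Ap_{i-1}-Bp_i,\quad\mbox{ where } A=u_{i-1}+2\geq 2 \mbox{ and } B=-u_i\geq 1.$$
By Lemma \ref{zero}, its residue at $p_{i-1}$ vanishes.

In case (a) we have $x\neq p_{i-1}$, for otherwise (\ref{coincide}) would give $u_i=0$. This contradicts Lemma \ref{residue}(i). In the other two cases $x\in \Sigma_{A,B}$. In case (b) this contradicts (\ref{free}). In case (c) we have $x-p_i\sim (b^i_j-c)(p_{i-1}-p_i)$ with $b^i_j-c\geq 2$, which contradicts Lemma \ref{residue}(ii).
\end{proof}

\noindent\emph{Proof of Theorem \ref{main}.}
Proposition \ref{potential} gives
$$-1\leq P_g\leq m-|\lambda|-\delta=\rho-k-\delta,$$
which proves (2). If $\delta=\rho-k+1$, then $P_g=-1$, $f_g=m$ and $\lambda^g_j=\lambda_j$ for all $j$. The inequality $u_g\geq 0$ now reads $n(g-\lambda_1)\leq g-2+k$. Under the hypothesis of (1) we therefore have $\delta\leq\rho-k$.

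Suppose now that $k\leq \rho$. The locus $Z^{\lambda}_{n,k}$ is the intersection of $W^{\lambda}_d(C,p)$ with the preimage of a translate of $-W_{g-k}(C)$ under multiplication by $n$. This preimage has pure codimension $k$ and class $n^{2k}\theta^k/k!$. So it meets every subvariety of dimension $\rho\geq k$, and all components of the intersection have dimension at least $\rho-k$. \hfill$\Box$

\medskip
\noindent\emph{Proof of Corollary \ref{sharp}.}
For $W^r_d(C)$, the partition $\lambda$ has $r+1\geq 2$ equal parts. Hence $n(g-\lambda_1)\geq 2g-|\lambda|=g+\rho$, and Theorem \ref{main}(1) applies for all $k\leq\rho+1$. The loci $Z^\lambda_{n,k}$ decrease with $k$, and for $k\leq 0$ the group $H^1$ is non-zero by Riemann--Roch. The equivalence follows. For the last assertion, apply Theorem \ref{main}(2) and note that $g-|\lambda|\leq\rho(g,r,d,\overline{\alpha})$. \hfill$\Box$

\medskip
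\noindent\emph{Proof of Corollary \ref{sequence}.}
If $t\leq 0$, then $L\notin Z^{\lambda}_{n,1}$ by Theorem \ref{main}(1), which says that $\lambda(L^{\otimes n})$ is empty. Let $t>0$. By Theorem \ref{main}(2) we have $L\notin Z^{\lambda}_{n,2}$. Thus $h^0(L^{\otimes n}((g-nd)p))=1$, and $\lambda(L^{\otimes n})$ has at most one part. Since $\lambda(L)=\lambda$, the bundle $L((g-\lambda_1-d)p)$ has a section which does not vanish at $p$. Its $n$-th power shows that $e_1(L^{\otimes n})=n(g-\lambda_1)=g-t$. \hfill$\Box$

\section{Ramification points of powers on the generic curve}

In this section we prove Theorem \ref{ordinary}. On a chain of elliptic curves, ramification points of different powers can have the same limit. We therefore use a chain which also has components of genus $2$, and we study these first.

We shall repeatedly use the following fact. If $T$ is a theta divisor of a Jacobian of dimension $h\geq 2$ and $c$ is a non-zero integer, then
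\begin{equation}\label{class}
\mbox{the image $[c]T$ is an irreducible divisor of class } c^{2h-2}\theta.
\end{equation}
Indeed, no non-zero translation preserves $T$, so the map $T\to [c]T$ is birational.

Let $Y$ be a very general curve of genus $2$, with hyperelliptic involution $y\mapsto \overline y$. We embed it as a theta divisor $\Theta$ in its Jacobian by $u(y):=y-w$, where $w$ is a Weierstrass point. The next lemma is modelled on the irreducibility argument in \cite{F}, Section 4.

\begin{lemma}\label{irred}
Let $N\geq 13$ and $j\geq 8N/13$ be integers such that $N-j$ is odd and at least $3$. Then the divisor
$$F_{N,j}:=\{(q,x)\in Y\times Y: ju(q)-Nu(x)\in \Theta\}$$
is reduced and irreducible.
\end{lemma}

\begin{proof}
We first check that $u(q)$ is torsion only if $q$ is a Weierstrass point. Otherwise there is a function $h$ with divisor $c(q-\overline q)$, $c>0$, normalized so that $h(\overline y)=1/h(y)$. Its remaining ramification divisor has degree $4$ and is invariant under the involution. Its branch points thus depend on at most two parameters, whereas $\dim\cM_2=3$.

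Suppose that $F:=F_{N,j}$ is singular at $(q,x)$, and write $ju(q)-Nu(x)=u(y)$. The tangent directions of $\Theta$ at $u(q)$, $u(x)$ and $u(y)$ must agree, so $x,y\in\{q,\overline q\}$. Hence $(j\pm N\pm 1)u(q)=0$, and $q=x=y$ is a Weierstrass point.

Near such a point, $\Theta$ is parametrized by $(t,t^3+\cdots)$ in linear coordinates. The tangent cone of $F$ is therefore
$$js^3-Nt^3-(js-Nt)^3=0.$$
A multiple root of this cubic would satisfy $s^2=t^2=(js-Nt)^2$, which is impossible because $N-j>1$. So $F$ is reduced, and its only singularities are six ordinary triple points. Any decomposition $F=B+B'$ into non-zero effective divisors thus has $B\cdot B'\leq 12$.

By (\ref{class}), $F$ contains no fibre of either projection. For the same reason it contains neither the diagonal $\Delta$ nor the graph $\overline\Delta$ of the involution. The N\'eron--Severi group of $Y\times Y$ is generated by the fibre classes $F_1$, $F_2$ and by $\Gamma:=F_1+F_2-\Delta$. The class $\Gamma$ is orthogonal to $F_1$ and $F_2$, and $\Gamma^2=-4$.

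Write $B\equiv aF_1+bF_2+t\Gamma$ and put $S:=a+b$, $D:=a-b$. We use the same letters with primes for $B'$. Then $S\geq 2$ and $|D|\leq S$. Intersecting with $\Delta$ and $\overline\Delta$ gives $4|t|\leq S$. Hence
$$B\cdot B'=\tfrac12(SS'-DD')-4tt'\geq \tfrac14SS'-\tfrac12DD'.$$
The degrees of $F$ over the two factors are $2N^2$ and $2j^2$. Therefore $S+S'\geq 466$ and $|D+D'|\leq\frac{105}{233}(S+S')$. If $DD'>0$, one of the ratios $|D|/S$ and $|D'|/S'$ is at most $\frac{105}{233}$. In all cases, then, $DD'\leq\frac{105}{233}SS'$, and
$$B\cdot B'\geq\tfrac{23}{932}SS'\geq \tfrac{23}{932}\cdot 2\cdot 464>12.$$
This is a contradiction.
\end{proof}

From now on $g,r,d$ are as in Theorem \ref{ordinary}. We put
$$s:=g-d+r,\quad \rho:=\rho(g,r,d),\quad N_n:=nd-g+1,\quad j_n:=N_n+1-2n.$$
Since $g\geq 3s$ and $r,s\geq 2$, we have $d\geq 6$, $2d-g\geq 6$ and $3d-g\geq 12$. Hence $0<j_n\leq N_n-3$ for $n\geq 2$. For $n\geq 3$ we have $N_n\geq 13$ and
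$$13j_n-8N_n=n(5d-26)-5g+18\geq 5(3d-g-12)\geq 0,$$
so Lemma \ref{irred} applies to $(N_n,j_n)$.

\begin{lemma}\label{genustwo}
Let $p,q\in Y$ be very general. For each $n\geq 2$, let $T_n=K_Y^{\otimes n}(c_np+(j_n-c_n)q)$, where $c_n\in\mathbb Z$. Then:

\noindent (i) no line bundle of degree $1$ of the form $K_Y^{\otimes n}(cp+c'q)$ with $n\geq 2$ is effective;

\noindent (ii) there is no $x\in Y$ with $T_n=\OO_Y((N_n+1)x)$ or $T_n=K_Y((N_n-1)x)$;

\noindent (iii) for each $x\in Y$, the bundle $T_n(-N_nx)$ is effective for at most one $n\geq 2$.
\end{lemma}

\begin{proof}
These are countably many open conditions on $(p,q)$. It is enough to check each of them when $p=q$ is a general point. Then (i) holds because $h^0(K_Y^{\otimes n})=2n-1$. If (ii) failed, we would have $[j_n]\Theta=[N_n\pm1]\Theta$, contrary to (\ref{class}).

For (iii), the bundle $T_n(-N_nx)$ is effective exactly when $(q,x)\in F_{N_n,j_n}$. If $n'>n\geq 2$, the curve $F_{N_{n'},j_{n'}}$ is integral, and it has larger degree over the first factor than $F_{N_n,j_n}$. The two curves therefore meet in finitely many points.
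\end{proof}

We now construct the chain. Order the boxes of a rectangle with $r+1$ rows and $s$ columns, column by column and from top to bottom. Insert $\rho$ blank positions after the first column, so that there are $g$ positions in all. To the box in row $j$ and column $c$, occupying position $i$, we attach the integer $a_i:=i-1+j-c$. Then
\begin{equation}\label{left}
2a_i-(i-1)\geq (c-1)(r-1)+3(j-1)>0,
\end{equation}
except for the first box. Rotating the rectangle gives in the same way
\begin{equation}\label{right}
2(d-a_i)-(g-i)>0,
\end{equation}
except for the last box.

Call a box \emph{bad} if $a_i(g-1)=d(i-1)$. The first and last boxes are bad. Going down a column, the quantity $a_i(g-1)-d(i-1)$ increases by $2g-2-d>0$ at each step. So each column contains at most one bad box. We pair every bad box with an adjacent box of its column.

Let $X$ be the chain formed, in order, by the following very general two-pointed curves. On each of them $p$ is the left point and $q$ is the right point, and we specify a line bundle of degree $d$.
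\begin{itemize}
\item A pair of boxes in positions $i,i+1$ gives a genus $2$ curve $Y$, with $L_Y=K_Y(a_ip+(d-2-a_i)q)$.
\item Any other box, in position $i$, gives an elliptic curve $E$, with $L_E=\OO_E(a_ip+(d-a_i)q)$.
\item A blank position gives an elliptic curve $E$, with $L_E$ very general.
\end{itemize}

These bundles underlie a refined limit $\mathfrak g^r_d$. To see this, set
$$b^i_k:=i+k-1-\#\{\mbox{boxes of row $k$ in positions}\leq i\},\qquad 1\leq k\leq r+1.$$
On the component occupying positions $i,\ldots,i'$, we need for each $k$ a section with orders exactly $b^{i-1}_k$ at $p$ and $d-b^{i'}_k$ at $q$. For a blank position such sections exist by Riemann--Roch. For a row containing a box of the component, they come from the constant section of $\OO_E$, or from the canonical divisors $q+\overline q$ and $p+\overline p$. For every other row they exist by Riemann--Roch. Their orders are exact because $p,q$ are general, $a_i-b^{i-1}_k\notin\{0,1\}$ on $E$, and $|a_i-b^{i-1}_k|\geq 2$ on $Y$.

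All components are general pointed curves, so the space of limit $\mathfrak g^r_d$'s on $X$ has dimension $\rho$ (\cite{EH2}, Theorem 1.1). By the smoothing theorem (\cite{EH1}, Theorem 3.4), our series is the limit of a $\mathfrak g^r_d$ in a one-parameter family whose general fibre is general in moduli.

\medskip
\noindent\emph{Proof of Theorem \ref{ordinary}.}
The universal variety of $\mathfrak g^r_d$'s has a unique component dominating $\cM_g$. This is proved in \cite{EH3} for $\rho=0$. For $\rho>0$ it follows from the smoothness \cite{G} and connectedness \cite{FL} of $G^r_d(C)$. By Corollary \ref{sharp}, $L^{\otimes n}$ is non-special for $n\geq 2$. The conclusion of the theorem is a countable set of open conditions, so it suffices to verify it on the geometric generic fibre $(C,L)$ of the family just constructed.

We have $x\in R(L^{\otimes n})$ if and only if the first of the line bundles
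\begin{equation}\label{three}
L^{\otimes n}(-N_nx),\quad L^{\otimes n}(-(N_n+1)x),\quad K_C\otimes L^{\otimes(-n)}((N_n-1)x)
\end{equation}
is effective. The weight is at least $2$ if and only if the second or the third is effective. After a base change and the insertion of rational chains, we may assume that $x$ specializes to a smooth point $x_0$ of a component $Z$.

Let $Z'\neq Z$ be another component. Let $q'$ be its node facing $Z$, let $p'$ be its other special point, and let $h$ be the genus of the part of the chain beyond $p'$. We claim that the bundle
$$L_{Z'}^{\otimes n}\bigl(-hp'-(nd-h-g(Z')+1)q'\bigr),$$
of degree $g(Z')-1$, is not effective. This is clear for rational and blank components. It follows from Lemma \ref{genustwo}(i) in genus $2$, and from (\ref{left}) and (\ref{right}) in the remaining case. The Serre dual of this bundle is then not effective either.

Suppose that a bundle $M$ from (\ref{three}) has a section. If its $Z'$-aspect vanishes to order at least $h$ at $p'$, the claim bounds its order at $q'$ by $\deg M-h-g(Z')$. The next aspect then vanishes at $q'$ to order at least $h+g(Z')$. Starting from the two ends of the chain, we conclude that $M_Z(-h'p-h''q)$ is effective, where $h'$ and $h''$ are the genera to the left and to the right of $Z$.

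Put $T_n:=L_Z^{\otimes n}(-h'p-h''q)$. For the three bundles in (\ref{three}), the effective bundle just obtained is
$$T_n(-N_nx_0),\quad T_n(-(N_n+1)x_0),\quad K_Z\otimes T_n^{\vee}((N_n-1)x_0),$$
respectively. The first has degree $g(Z)-1$, and the other two have degree $g(Z)-2$. The last two are never effective, for degree reasons if $g(Z)\leq 1$ and by Lemma \ref{genustwo}(ii) if $g(Z)=2$. Thus all weights are at most $1$.

Suppose finally that $x\in R(L^{\otimes n})\cap R(L^{\otimes n'})$ with $n\neq n'$. Then $Z$ is not rational, and by Lemma \ref{genustwo}(iii) it does not have genus $2$. So $Z$ is elliptic, say in position $i$. With $\xi:=L_Z(-dq)$, we have
$$N_n(x_0-q)\sim n\xi-(i-1)(p-q),$$
and likewise for $n'$. Eliminating $x_0$ gives
$$(n-n')\bigl((g-1)\xi-d(i-1)(p-q)\bigr)\sim 0.$$
This is impossible if $\xi$ is very general. If $\xi=a_i(p-q)$, it says that the box is bad, which was excluded. \hfill$\Box$

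\section{Higher ramification points on an arbitrary curve}

For a subvariety $U$ of a complex abelian variety $A$, let $\langle U\rangle$ be the smallest torsion translate of an abelian subvariety which contains $U$. The \emph{defect} of $U$ is $\dim\langle U\rangle-\dim U$. A subvariety $U\subset V$ is \emph{optimal} in $V$ if every strictly larger subvariety of $V$ has strictly larger defect. Every subvariety $W\subset V$ lies in an optimal subvariety whose defect is at most that of $W$.

The Zilber--Pink conjecture for $A$ states that \emph{every subvariety of $A$ contains only finitely many optimal subvarieties}. It passes to abelian subvarieties of $A$. Barroero and Dill (\cite{BD}, Theorem 1.5) proved that it holds for $A$ if it holds over $\overline{\mathbb Q}$ for the $\mathbb C/\overline{\mathbb Q}$-trace of $A$. In particular it holds when this trace is zero. The conjecture over $\overline{\mathbb Q}$ is, in an equivalent form, the main result of \cite{O}. Applying it to graphs of multiplication maps is a standard device. What remains is to rule out the positive-dimensional optimal subvarieties which could arise.

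\medskip
\noindent\emph{Proof of Theorem \ref{arbitrary}.}
Let $d=\deg L$ and choose $o\in \Pic^1(C)$ with $o^{\otimes d}=L$. We embed $C$ in $J$ by $x\mapsto x-o$. For $nd\geq 2g-1$ put $N_n:=nd-g+1$, and consider the three bundles (\ref{three}). They show that $x\in R(L^{\otimes n})$ if and only if $[N_n]x$ lies on the theta divisor
$$T:=(g-1)o-W_{g-1}(C).$$
Similarly, $w^{L^{\otimes n}}(x)\geq 2$ if and only if $[N_n+1]x\in T_+$ or $[N_n-1]x\in T_-$. Here $T_\pm$ is a translate of $\mp W_{g-2}(C)$, independent of $n$.

Suppose that the theorem fails. Each $R(L^{\otimes n})$ is finite, so there is an infinite sequence of distinct points $x_\nu\in C$ of one of two kinds:
\begin{itemize}
\item[(a)] $P_\nu:=(x_\nu,[M_\nu]x_\nu)$ lies in $V:=C\times T'$, where $T'$ is $T_+$ or $T_-$;
\item[(b)] $P_\nu:=(x_\nu,[M_\nu]x_\nu,[M'_\nu]x_\nu)$ lies in $V:=C\times T\times T$, with $M_\nu<M'_\nu$.
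\end{itemize}
The positive integers $M_\nu$ and $M'_\nu$ may be taken strictly increasing in $\nu$.

The curve $C$ generates $J$, so it has defect $g-1$. Its points $x$ with $\dim\langle x\rangle\leq g-2$ are therefore optimal, and there are finitely many of them. Passing to a subsequence, we may assume that $\dim\langle P_\nu\rangle=\dim\langle x_\nu\rangle=e$ is constant, with $e\in\{g-1,g\}$. We may also assume that all the $P_\nu$ lie in a single optimal subvariety $U\subset V$ of defect at most $e$. Then $U$ dominates $C$, so $B:=\langle U\rangle$ surjects onto the first factor $J$.

\smallskip
\noindent\emph{The case $e=g-1$.} Let $B^0$ be the abelian subvariety parallel to $B$. Let $K$ be the identity component of the kernel of the first projection $B^0\to J$, and let $K_1$ be the image of $K$ in the second factor. Since $\dim U\geq\dim B-g+1$, the variety $U$ is a component of the preimage of $C$ in $B$. It is thus invariant under $K$, and $T$ or $T'$ contains a translate of $K_1$.

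Let $\pi:\mathrm{Lie}\,J\to\mathrm{Lie}\,J/\mathrm{Lie}\,K_1$ be the quotient map. The image of $\mathrm{Lie}\,B^0$ in the first two factors has the form $\{(z,w):\pi(w)=\varphi(z)\}$ for some linear map $\varphi$. Since $\langle P_\nu\rangle\subset B$, the map $M_\nu\pi-\varphi$ vanishes on the hyperplane tangent to $\langle x_\nu\rangle$. Its $2\times 2$ minors therefore vanish for infinitely many values of $M_\nu$, so $\mathrm{rank}\,\pi\leq 1$. Hence $\dim K_1\geq g-1$. This is impossible, because $\dim T'=g-2$ and $T$ is an irreducible ample divisor.

\smallskip
\noindent\emph{The case $e=g$.} Now $B$ contains the whole graph $\{(z,[M_\nu]z)\}$, respectively $\{(z,[M_\nu]z,[M'_\nu]z)\}$, for every $\nu$. In case (a) this gives $B=J^2$. The defect of $U$ is then at least $2g-\dim V=g+1$, a contradiction.

In case (b), let $\gamma M+\gamma'M'=\beta$ be the line through $(M_1,M'_1)$ and $(M_2,M'_2)$, where $\gamma$ and $\gamma'$ are coprime non-zero integers. The first two graphs generate the kernel of
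$$\ell(z,w,w'):=[\gamma]w+[\gamma']w'-[\beta]z.$$
So $B=\ell^{-1}(A')$ for an abelian subvariety $A'\subset J$, and $\dim U\geq g+\dim A'$.

Consider the map $U\to C\times A'$ given by the first coordinate and $\ell$. Each fibre is finite over $T$ through either of the two remaining coordinates, so it has dimension at most $g-1$. The map must therefore be surjective, with all fibres of dimension $g-1$. It follows that
$$[\gamma]T=[\beta]x+a+[-\gamma']T\quad\mbox{ for all } (x,a)\in C\times A'.$$
By (\ref{class}) we get $|\gamma|=|\gamma'|$. An ample divisor has finite stabilizer, so $\beta=0$. Hence $M_1=M'_1$, a contradiction. \hfill$\Box$

\medskip
We end by returning to the general pointed curve. For large $n$, the same method allows arbitrary partitions for both $L$ and $L^{\otimes n}$. Here only the published case of the conjecture is needed.

\begin{proposition}\label{large}
Let $[C,p]\in\cM_{g,1}$ be very general. For all but finitely many $n$ and for all partitions $\lambda$ and $\mu$, each component of
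$$\{L\in W^{\lambda}_d(C,p): L^{\otimes n}\in W^{\mu}_{nd}(C,p)\}$$
either has dimension $g-|\lambda|-|\mu|$ or is the single point $\OO_C(dp)$.
\end{proposition}

\begin{proof}
We may take $d=0$ and $\lambda$ non-empty. There are finitely many pairs $(\lambda,\mu)$ to consider. The Jacobian $J$ is simple and has zero trace, so the conjecture holds for $J^2$. If $\eta\neq 0$ is torsion, then $p\notin R(K_C\otimes\eta^{\vee})$ because $p$ is very general, and so $\lambda(\eta)$ is empty.

Let $Z\neq\{0\}$ be a component of dimension larger than $g-|\lambda|-|\mu|$. It is not a torsion point, so its graph $Z'\subset J^2$ has $\langle Z'\rangle=\Gamma_n:=\{(z,[n]z)\}$. The graph lies in a component $V$ of $W^\lambda_0\times W^\mu_0$, and its defect is
$$g-\dim Z<|\lambda|+|\mu|=2g-\dim V.$$
Choose an optimal $U\subset V$ containing $Z'$, of no larger defect. Then $\langle U\rangle\neq J^2$. Since $J$ is simple, $\langle U\rangle=\Gamma_n$. There are finitely many such $U$, and hence finitely many such $n$. The opposite inequality on dimensions holds because $J$ is smooth.
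\end{proof}

\end{document}
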